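\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{\bf A short proof that the Attenuated Space\\ poset $\mathcal A_q(N,M)$ is $Q$-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this note is to give a short, self-contained proof of Terwilliger's theorem that the $q$-adjacency matrix $A$ of the Attenuated Space poset $\mathcal A_q(N,M)$ is $Q$-polynomial. We write down a basis of the standard module in which $A$ is upper triangular and the dual adjacency matrix $A^*$ is lower triangular. Checking this takes one character sum and one count of subspaces. From the basis we read off the $2N+1$ eigenvalues of $A$, their multiplicities, and the block tridiagonal action of $A^*$ on the eigenspaces. The proof uses neither the representation theory of the subconstituent algebra nor the tridiagonal relations. Those relations, and the Leonard pair property of the irreducible modules, come out as consequences.
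\end{abstract}

\section{Introduction}

The $Q$-polynomial property goes back to Delsarte's work on association schemes \cite{delsarte}. Terwilliger \cite[Section~20]{int}, \cite[Section~2]{Lnq} gave it a meaning for weighted adjacency matrices of graphs that need not be distance-regular. In \cite{Lnq} he established it for the projective geometry $L_N(q)$, with the weights found by Ghosh and Srinivasan \cite{GS}. In \cite{Atten} he established it for the Attenuated Space poset $\mathcal A_q(N,M)$. Further examples are due to Fern\'andez, Maleki, Miklavi\v{c}, and Monzillo \cite{FMMM}, who work with uniform structures.
\medskip

\noindent The proof in \cite{Atten} is the only one we know for $\mathcal A_q(N,M)$. It takes three results from the literature: the classification of the irreducible modules for the subconstituent algebra \cite{uniform}, two cubic relations between the raising and lowering matrices \cite{Liu}, and the spectrum of a $q$-analog of the Kac matrix. The first and third give the eigenvalues of $A$. The second gives the tridiagonal relations, which in turn give the action of $A^*$ on the eigenspaces.
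\medskip

\noindent Our goal is to prove the theorem of \cite{Atten} with none of these inputs. We show that $A$ is diagonalizable, with eigenspaces $V_0, V_{1/2}, V_1,\ldots,V_N$, and we find their eigenvalues and dimensions (Theorem~\ref{thm:eig}). We show that $A^*V_j\subseteq V_{j-1}+V_j+V_{j+1}$, and we determine which off-diagonal blocks of $A^*$ are nonzero (Proposition~\ref{prop:tri}). It follows that $A$ is $Q$-polynomial (Theorem~\ref{thm:main}). The method is to change basis twice. A Fourier transform breaks the standard module into projective geometries, and summing over the subspaces of a given subspace then makes $A$ and $A^*$ triangular in opposite directions.
\medskip

\noindent Both changes of basis have precedents. The characters that we use are those of Delsarte's theory of bilinear forms \cite{delsarteBil}. Characters of this kind were applied to subspace lattices by Dunkl \cite{dunkl}, and Bernard, Cramp\'e, and Vinet \cite{BCV} used them to break the standard module of a symplectic dual polar graph into projective geometries. They also underlie the inductive eigenbases for $L_N(q)$ in \cite{GS,Sri}, from which Srinivasan \cite{Sri} obtained a second proof that $L_N(q)$ is $Q$-polynomial. The closest work to our second step is Terwilliger's paper \cite{split}, which gives split bases for $L_N(q)$ with the same triangular behavior; we claim no novelty for that step on a single projective geometry. In \cite{split} these bases appear after the $Q$-polynomial property has been proved by module theory. The passage from a split decomposition to flags of eigenspaces is standard for tridiagonal pairs \cite{ITT}, and the sign matrix $S$ of Section~7 is taken from \cite{Atten}. Our contribution is an explicit split basis for $\mathcal A_q(N,M)$, and the observation that the whole theorem follows directly from it.
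\medskip

\noindent Here is a plan of the note. Sections 2 and 3 fix notation and definitions. Sections 4 and 5 carry out the two changes of basis. Section 6 gives the spectrum of $A$, and Section 7 completes the proof. Section 8, which is not needed for the main theorem, treats the tridiagonal relations and Leonard pairs.

\section{Preliminaries}

This section lists the standard facts that the proof requires. Write $\mathbb F_q$ for the field of order $q$, and put $[n]_q=(q^n-1)/(q-1)$. The Gaussian coefficient $\binom{n}{j}_q$ is taken to be zero unless $0\le j\le n$. Fractional powers of $q$ are positive real numbers.
\medskip

\noindent For subspaces $x,u$ of a vector space over $\mathbb F_q$, write $x\prec u$, and say that $u$ {\it covers} $x$, if $x$ is a hyperplane of $u$. Suppose that $x\subseteq u$ has codimension $n$. Of the subspaces between $x$ and $u$, exactly $\binom{n}{j}_q$ have codimension $j$ in $u$. In particular, $[n]_q$ of them cover $x$, and $[n]_q$ of them are covered by $u$.
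\medskip

\noindent The characters of a finite abelian group form a basis for the complex functions on that group. A character that is nontrivial on a subgroup sums to zero over every coset of the subgroup. We fix a nontrivial character $\chi$ of the additive group of $\mathbb F_q$.

\section{The poset $\mathcal A_q(N,M)$ and the matrices $A$, $A^*$}

In this section we define the objects of \cite{Atten} and put coordinates on the poset. Fix integers $N,M\ge1$, an $\mathbb F_q$-vector space $H$ of dimension $N+M$, and a subspace $h\subseteq H$ of dimension $M$. The poset $\mathcal A_q(N,M)$ is the set $X$ of subspaces $y\subseteq H$ with $y\cap h=0$, ordered by inclusion. The {\it standard module} is $V=\mathbb C^X$, with coordinate basis $\{\hat y\}_{y\in X}$.

\begin{definition}\label{def:A}
The matrices $A,A^*\in{\rm Mat}_X(\mathbb C)$ are given by
\[
A_{y,z}=\begin{cases}1,&\text{if } z\prec y;\\ q^{\dim y},&\text{if } y\prec z;\\ 0,&\text{otherwise},\end{cases}
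\qquad\qquad A^*\hat y=q^{-\dim y}\,\hat y\qquad (y,z\in X).
\]
\end{definition}

\noindent Let $\bf M^*$ be the algebra of diagonal matrices whose $(y,y)$-entry depends only on $\dim y$. Since $1,q^{-1},\ldots,q^{-N}$ are distinct, $A^*$ generates $\bf M^*$.

\begin{definition}\label{def:Q} (See \cite[Section~2]{Lnq}.)
Suppose that $A$ is diagonalizable, and let $W_0,\ldots,W_D$ be an ordering of its eigenspaces. A {\it dual adjacency matrix} for this ordering is a generator $B$ of $\bf M^*$ such that $BW_i\subseteq W_{i-1}+W_i+W_{i+1}$ for $0\le i\le D$, where $W_{-1}=W_{D+1}=0$. If some ordering has a dual adjacency matrix, then that ordering and the matrix $A$ are called {\it $Q$-polynomial}.
\end{definition}

\noindent Fix a complement $P$ of $h$ in $H$, so that $\dim P=N$. A subspace of $H$ lies in $X$ exactly when the projection onto $P$ along $h$ is injective on it. The elements of $X$ are therefore the graphs
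\[
(x,f)=\{v+f(v)\mid v\in x\},
\]
where $x$ is a subspace of $P$ and $f\in\Hom(x,h)$, and each element arises once. The graph $(x,f)$ has dimension $\dim x$. It is contained in $(x',f')$ if and only if $x\subseteq x'$ and $f'$ extends $f$.

\section{A Fourier basis for $V$}

Our first change of basis is the Fourier transform in the variable $f$. For $\psi\in\Hom(h,P)$, let $\mathcal L_\psi$ be the set of subspaces of $P$ that contain $\im\psi$. Whenever $\psi$ is under discussion, we abbreviate
\[
r={\rm rank}\,\psi,\qquad\qquad c=q^{(M+r)/2}.
\]

\begin{definition}\label{def:e}
For $\psi\in\Hom(h,P)$ and $x\in\mathcal L_\psi$, put
\[
e_\psi(x)=c^{-\dim x}\sum_{f\in\Hom(x,h)}\chi(\tr f\psi)\,\widehat{(x,f)}.
\]
\end{definition}

\begin{lemma}\label{lem:e}
The vectors $e_\psi(x)$ form a basis for $V$. They satisfy $A^*e_\psi(x)=q^{-\dim x}e_\psi(x)$ and
\begin{equation}\label{eq:Ae}
c^{-1}A\,e_\psi(x)=\sum_{x\prec x'}e_\psi(x')+\sum_{x'\prec x}q^{\dim x'-r}\,e_\psi(x'),
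\end{equation}
where $x'$ ranges over $\mathcal L_\psi$.
\end{lemma}

\begin{proof}
Fix $x$. The maps $\psi$ with $x\in\mathcal L_\psi$ are the elements of $\Hom(h,x)$. The trace pairing of $\Hom(x,h)$ with $\Hom(h,x)$ is nondegenerate, so the functions $f\mapsto\chi(\tr f\psi)$ run once through the characters of $\Hom(x,h)$. This gives the basis. The formula for $A^*$ is clear.

To prove \eqref{eq:Ae} we compute the coordinate of $Ae_\psi(x)$ at a vertex $(x',f')$. It is zero unless $x\prec x'$ or $x'\prec x$. If $x\prec x'$, then only $f=f'|_x$ contributes, and the coordinate is $c^{-\dim x}\chi(\tr f'\psi)$. This is $c$ times the coordinate of $e_\psi(x')$, as required. If $x'\prec x$, then the coordinate is
\begin{equation}\label{eq:sum}
c^{-\dim x}\,q^{\dim x'}\sum_{f\ {\rm extends}\ f'}\chi(\tr f\psi).
\end{equation}
The sum is over a coset of the group $G=\{g\in\Hom(x,h)\mid g(x')=0\}$, which has order $q^M=c^2q^{-r}$.

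If $\im\psi\subseteq x'$, then every summand equals $\chi(\tr f'\psi)$. Hence \eqref{eq:sum} is $c\,q^{\dim x'-r}$ times the coordinate of $e_\psi(x')$. Otherwise, choose $v\in h$ with $\psi(v)\notin x'$. For each linear form $\lambda$ on $x$ that vanishes on $x'$, the map $g=\lambda(\cdot)v$ lies in $G$. The value $\tr g\psi=\lambda(\psi(v))$ can be any element of $\mathbb F_q$. So the character is nontrivial on $G$, and \eqref{eq:sum} is zero.
\end{proof}

\section{A split basis for $V$}

Our second change of basis takes place inside each lattice $\mathcal L_\psi$. For $t\in\frac12\mathbb Z$ define
\[
\theta_t=q^{M/2}\,\frac{q^{N-t}-q^t}{q-1}.
\]
These numbers strictly decrease as $t$ increases, and $\theta_{N-t}=-\theta_t$.

\begin{definition}\label{def:w}
For $\psi\in\Hom(h,P)$ and $u\in\mathcal L_\psi$, put
\[
w_\psi(u)=\sum_{x\in\mathcal L_\psi,\ x\subseteq u}e_\psi(x).
\]
The {\it level} of this vector is $N-\dim u+r/2$.
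\end{definition}

\begin{lemma}\label{lem:w}
The vectors $w_\psi(u)$ form a basis for $V$. If $\dim u=k$ and $w_\psi(u)$ has level $t$, then
\begin{align}
A\,w_\psi(u)&=\theta_t\,w_\psi(u)+c\sum_{u\prec u'}w_\psi(u'),\label{eq:Aw}\\
A^*w_\psi(u)&=q^{-k}w_\psi(u)+q^{-k}(q-1)\sum_{u'\prec u}w_\psi(u'),\label{eq:Asw}
\end{align}
where $u'$ ranges over $\mathcal L_\psi$.
\end{lemma}

\begin{proof}
The transition matrix from the basis of Lemma~\ref{lem:e} is unitriangular, so we have a basis. Fix $x\in\mathcal L_\psi$, say of dimension $i$. Let $a$ be the coefficient of $e_\psi(x)$ in $c^{-1}Aw_\psi(u)$. By \eqref{eq:Ae},
\[
a=\#\{x'\in\mathcal L_\psi\mid x'\prec x,\ x'\subseteq u\}+q^{i-r}\,\#\{x'\in\mathcal L_\psi\mid x\prec x'\subseteq u\}.
\]
Let $b$ be the coefficient of $e_\psi(x)$ in $\sum_{u\prec u'}w_\psi(u')$. This is the number of $u'$ that cover $u$ and contain $x$.

If $x\subseteq u$, then $a=[i-r]_q+q^{i-r}[k-i]_q=[k-r]_q$ and $b=[N-k]_q$. Since $t=N-k+r/2$, we get $c(a-b)=\theta_t$. Now suppose that $x\not\subseteq u$. Then $a$ is $1$ if $x\cap u\prec x$ and $0$ otherwise, while $b$ is $1$ if $u\prec x+u$ and $0$ otherwise. The two conditions are equivalent, so $a=b$. This proves \eqref{eq:Aw}.

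In \eqref{eq:Asw} only those $e_\psi(x)$ with $x\subseteq u$ occur. Such an $x$ lies in $[k-i]_q$ hyperplanes of $u$, and $q^{-i}=q^{-k}\bigl(1+(q-1)[k-i]_q\bigr)$.
\end{proof}

\section{The eigenspaces of $A$}

We now read off the spectrum of $A$. For a map $\psi$ of rank $r$, the levels that occur are $r/2,\ r/2+1,\ldots,N-r/2$. As $N,M\ge1$, there are maps of rank $0$ and of rank $1$. So the set of all levels is
\[
\Lambda=\{0,\tfrac12,1,\tfrac32,\ldots,N\}.
\]
For $t\in\frac12\mathbb Z$, let $U_t$ be the span of the vectors $w_\psi(u)$ of level $t$, and put
\[
F_t=U_t+U_{t-1}+U_{t-2}+\cdots,\qquad\qquad V_t=\ker(A-\theta_tI).
\]
Lemma~\ref{lem:w} shows that $V$ is the direct sum of the $U_t$, and that
\begin{equation}\label{eq:split}
(A-\theta_tI)U_t\subseteq U_{t-1},\qquad\qquad A^*U_t\subseteq U_t+U_{t+1}.
\end{equation}
Let $\mu_r=\binom{N}{r}_q\prod_{j=0}^{r-1}(q^M-q^j)$, which is the number of maps $h\to P$ of rank $r$.

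\begin{theorem}\label{thm:eig}
The matrix $A$ is diagonalizable, and its eigenvalues are the $2N+1$ numbers $\theta_t$ $(t\in\Lambda)$. For $t\in\frac12\mathbb Z$ we have
\begin{equation}\label{eq:flag}
F_t=V_t+V_{t-1}+V_{t-2}+\cdots
\end{equation}
and
\[
\dim V_t=\sum_r\mu_r\binom{N-r}{t-r/2}_q,
\]
where the sum is over $0\le r\le\min(N,M)$ with $r\equiv2t\pmod 2$.
\end{theorem}

\begin{proof}
By \eqref{eq:split}, $F_t$ is annihilated by the product of the matrices $A-\theta_sI$ over those $s\in\Lambda$ that lie in $\{t,t-1,\ldots\}$. The $\theta_s$ are distinct, so $F_t\subseteq V_t+V_{t-1}+\cdots$. Since $V=F_N+F_{N-1/2}$, the matrix $A$ is diagonalizable. When the basis is ordered by level, $A$ is upper triangular and $\theta_t$ occurs $\dim U_t$ times on the diagonal. Hence $\dim V_t=\dim U_t$, which gives the list of eigenvalues and the equality \eqref{eq:flag}. Finally, each $\psi$ of rank $r\equiv 2t\pmod 2$ contributes $\binom{N-r}{t-r/2}_q$ basis vectors of level $t$.
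\end{proof}

\section{The $Q$-polynomial structure}

It remains to describe how $A^*$ acts on the spaces $V_t$. For $t\in\Lambda$, let $E_t$ be the projection onto $V_t$ along the other eigenspaces. Define a diagonal matrix $S$ by $S\hat y=(-1)^{\dim y}\hat y$. Definition~\ref{def:A} gives $SA=-AS$ and $SA^*=A^*S$. Since $\theta_{N-t}=-\theta_t$, it follows that $SV_t=V_{N-t}$.

\begin{proposition}\label{prop:tri}
For $j\in\Lambda$ we have $A^*V_j\subseteq V_{j-1}+V_j+V_{j+1}$. For distinct $i,j\in\Lambda$, the matrix $E_iA^*E_j$ is nonzero exactly when $|i-j|=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:split} we have $A^*F_j\subseteq F_{j+1}$. So \eqref{eq:flag} gives
\[
A^*V_j\subseteq V_{j+1}+V_j+V_{j-1}+\cdots.
\]
Replace $j$ by $N-j$ and apply $S$ to obtain
\[
A^*V_j\subseteq V_{j-1}+V_j+V_{j+1}+\cdots.
\]
The intersection of the two right-hand sides is $V_{j-1}+V_j+V_{j+1}$. Thus $E_iA^*E_j=0$ unless $|i-j|\in\{0,1\}$.

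Now suppose that $j,j+1\in\Lambda$. Choose $\psi$ of rank $r\in\{0,1\}$ with $r\equiv2j\pmod2$, and choose $w_\psi(u)$ of level $j$. Since $j+1\le N-r/2$, we have $\dim u>r$. The sum in \eqref{eq:Asw} is therefore nonempty, and so $A^*F_j\not\subseteq F_j$. But $F_j=V_j+F_{j-1}$ and $A^*F_{j-1}\subseteq F_j$. Hence $A^*V_j\not\subseteq F_j$, which means that $E_{j+1}A^*E_j\ne0$. The case $i=j-1$ follows, because $SE_iA^*E_jS^{-1}=E_{N-i}A^*E_{N-j}$.
\end{proof}

\begin{theorem}\label{thm:main} {\rm (Terwilliger \cite[Section~10]{Atten}.)}
The $q$-adjacency matrix $A$ of $\mathcal A_q(N,M)$ is $Q$-polynomial. More precisely, $A^*$ is a dual adjacency matrix for each of the orderings
\begin{enumerate}
\item[\rm(i)] $V_0,V_1,\ldots,V_N,\ V_{1/2},V_{3/2},\ldots,V_{N-1/2}$;
\item[\rm(ii)] $V_{1/2},V_{3/2},\ldots,V_{N-1/2},\ V_0,V_1,\ldots,V_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:eig}, $A$ is diagonalizable and each list is an ordering of its eigenspaces. In both lists, eigenspaces whose indices differ by $1$ are neighbors. Since $A^*$ generates $\bf M^*$, the claim follows from Proposition~\ref{prop:tri}.
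\end{proof}

\section{Tridiagonal relations and Leonard pairs}

The main theorem is now proved. In this last section we deduce two subsidiary results of \cite{Atten} from it. Put $\beta=q+q^{-1}$, $\varrho=q^{N+M-2}(q+1)^2$, and
\[
\Omega=A^2A^*-\beta AA^*A+A^*A^2-\varrho A^*.
\]

\begin{proposition}\label{prop:TD}
We have $A\Omega=\Omega A$ and $(A^*)^2A-\beta A^*AA^*+A(A^*)^2=0$.
\end{proposition}

\begin{proof}
We have $E_i\Omega E_j=(\theta_i^2-\beta\theta_i\theta_j+\theta_j^2-\varrho)E_iA^*E_j$. For $i\ne j$ this vanishes, by Proposition~\ref{prop:tri} and the identity $(\theta_{t+1}-q\theta_t)(\theta_{t+1}-q^{-1}\theta_t)=\varrho$. So $\Omega$ commutes with $A$. The second relation holds entrywise, since $A^*_{y,y}/A^*_{z,z}=q^{\pm1}$ whenever $A_{y,z}\ne0$.
\end{proof}

\noindent The first relation and the commutator of $A^*$ with the second are the tridiagonal relations of \cite[Section~8]{Atten}.
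\medskip

\noindent Let $T$ be the algebra generated by $A,A^*$. A {\it Leonard pair} \cite{LP} consists of two linear maps, each of which has an eigenbasis in which the other is tridiagonal with all subdiagonal and superdiagonal entries nonzero.

\begin{proposition}
On every irreducible $T$-module $W\subseteq V$, the matrices $A,A^*$ form a Leonard pair.
\end{proposition}

\begin{proof}
Write $A=R+L$, where $R$ raises dimension and $L$ lowers it. Then $A^*A(A^*)^{-1}=q^{-1}R+qL$, so $R,L\in T$. Substituting this into $\Omega$ gives
\[
\Omega=\bigl((1-q^{-2})(LR-q^2RL)-\varrho I\bigr)A^*.
\]
Thus $\Omega$ commutes with $A^*$ as well as with $A$, and by Schur's lemma it is a scalar on $W$. Consequently every eigenvector of $A^*$ in $W$ is an eigenvector of $LR-q^2RL$.

Let $v\in W$ be an eigenvector for the largest eigenvalue of $A^*$ on $W$, so that $Lv=0$. Induction on $n\ge1$ gives $LR^nv\in\mathbb CR^{n-1}v$. Hence the nonzero vectors among $v,Rv,R^2v,\ldots$ form a basis for $W$, in which $A^*$ is diagonal and $A$ is tridiagonal with subdiagonal entries $1$. In particular $v$ is cyclic for $A$ on $W$. As $A$ is diagonalizable, its eigenvalues on $W$ are simple. By Proposition~\ref{prop:tri}, $A^*$ is tridiagonal in an eigenbasis for $A$ on $W$, ordered as in Theorem~\ref{thm:main}(i). If either tridiagonal matrix had a zero subdiagonal or superdiagonal entry, then an initial or final segment of its basis would span a proper nonzero $T$-submodule of $W$. This is impossible.
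\end{proof}

\end{document}
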